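\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{cite,amssymb,microtype,a4wide,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}

\title[Type III and semifinite $L_p$-spaces: a short proof]
{$L_p$-spaces, $0<p<2$, of type III von Neumann algebras do not embed
into semifinite $L_p$-spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L51; Secondary 46B20, 46L10}
\keywords{Noncommutative $L_p$-space, type III algebra, isomorphic embedding,
modular operator, truncated second moment}

\begin{document}
\begin{abstract}
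Let $0<p<2$. Huang and Sukochev recently proved that the $L_p$-space of a
nonzero type III von Neumann algebra admits no isomorphic embedding into
the $L_p$-space of a semifinite von Neumann algebra. We give a short proof
which treats all such $p$ and all type III algebras at once. Its tools are
H\"older's inequality, averaging over random signs, the spectral theorem for
the modular operator of one state, and the nearest point map of a convex
cone in Hilbert space.
\end{abstract}
\maketitle

\section{Introduction}

The linear topological structure of a noncommutative $L_p$-space,
$p\ne2$, retains information about the underlying von Neumann algebra.
Early results of McCarthy~\cite{McCarthy} and of Arazy and
Lindenstrauss~\cite{AL} separated the Schatten class $\mathcal C_p$ from
$L_p(0,1)$. Later, $\mathcal C_p$ was shown not to embed into the
$L_p$-space of any finite trace. This is due to Sukochev~\cite{Sukochev}
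for $p>2$, to Haagerup, Rosenthal and Sukochev~\cite{HRS} for $1\le p<2$,
and to Sukochev and Xu~\cite{SX} for $p<1$.

Throughout, $L_p(M)$ is the Haagerup space of a von Neumann algebra $M$,
so that $L_1(M)=M_*$. For complex quasi-Banach spaces $X$ and $Y$, the
notation $X\hookrightarrow Y$ means that some bounded linear map $X\to Y$
is bounded below.

The next question was whether type III algebras can be told apart from
semifinite ones in the same way. Versions of it were raised in
\cite[pp.~5 and~61]{HRS}, \cite[Problem~10.9]{PX} and
\cite[Problem~2]{ORS}. Oikhberg, Rosenthal and St{\o}rmer~\cite{ORS}
settled the case of isometric embeddings of preduals, and
Pisier~\cite{Pisier} and Haagerup and Musat~\cite{HM} found obstructions
in the category of operator spaces. The question itself was answered by
Huang and Sukochev, who proved the following theorem and deduced the
statement on complemented subspaces in its corollary.

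\begin{theorem}[{\cite[Theorem~1.1]{HS}}]\label{thm:main}
Let $0<p<2$. If $M$ is a nonzero von Neumann algebra of type III and $N$
is a semifinite von Neumann algebra, then
$L_p(M)\not\hookrightarrow L_p(N)$.
\end{theorem}

\begin{corollary}\label{cor:duality}
For such $M$ and $N$ and for $2<p<\infty$, no quotient of $L_p(N)$, and
hence no complemented subspace, is isomorphic to $L_p(M)$. In particular,
$L_p(M)$ and $L_p(N)$ are nonisomorphic whenever $0<p\ne2<\infty$.
\end{corollary}

The proof in \cite{HS} has two branches, and both use amalgamated free
products to pass to a finite trace. For $p=1$, a compression lemma then
reduces the problem to the theorem of \cite{HRS} on $\mathcal C_1$.
For $p\ne1$, the proof first finds a hyperfinite type III subalgebra with
expectation, which rests on deep results about each of the types
$\mathrm{III}_\lambda$, $0\le\lambda\le1$. It goes on to use the
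equiintegrability theory of \cite{RX}, unitary averaging in an
ultraproduct, the discrete decomposition and Maharam's recurrence
theorem~\cite{Maharam}. Gao, Huang and Zhu~\cite{GHZ} have since described,
in terms of flows of weights, when one hyperfinite type III $L_p$-space
embeds into another, for $1\le p<2$ and separable preduals. They too use
unitary averaging and ultrapowers.

The purpose of this paper is to prove Theorem~\ref{thm:main} using only
the standard facts listed in Subsection~\ref{sec:notation}. In outline,
let $T$ be an embedding and let $D$ be the density of a faithful normal
state on $M$. We measure $y\in L_p(N,\tau)$ by
$H(y)=\tau(\min\{|y|^2,1\})$. Section~\ref{sec:semifinite} shows that $H$
is bounded below on the vectors $T(vD^{1/p})$, for suitably normalized
$v\in M$. Section~\ref{sec:typeiii} produces such a $v$ for which
$vD^{1/p}$ is a sum of pieces, $2^n$ of them of the form
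$2^{-n/p}u_jD^{1/p}b$ for each of finitely many large $n$. Here the $u_j$
are fixed isometries with orthogonal ranges. Section~\ref{sec:semifinite}
also shows that, for each $j$, the contributions of the scales $2^{-n/p}$
to $H$ are summable in $n$, up to a small error. Fatou's lemma lets us
choose the indices $j$ so that the total contribution is too small.

Several ideas come from earlier work. We take from \cite[Section~4]{HS}
the functional $H$, the inequality in Lemma~\ref{lem:H}(1), and the plan
of playing a lower bound for $H$ against a splitting of $D^{1/p}$ into
small pieces. The conflict between $\ell_2$-estimates for rows and columns
and $\ell_p$-estimates for diagonals is the theme of \cite{HRS}.
The factorization $L_p=L_2\cdot L_r$ is applied to one-sided multiples of a
vector in \cite[Section~2.2]{GHZ}. Part (1) of
Proposition~\ref{prop:semifinite} is a form of equiintegrability
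(compare \cite{RX} and \cite[Lemma~4.2]{HS}), and part (2) is in the spirit
of Maurey's factorization theorem~\cite{Maurey}. Spectral subspaces go
back to Arveson~\cite{Arveson} and Connes~\cite{Connes}. The fourth moment
computation and the extrapolation in Subsection~\ref{sec:random} are
familiar from proofs of Khintchine inequalities; see \cite{HMK,Pisier09}.
Everything we need from these sources is proved below. The simplification
comes from two steps. Summability over scales replaces unitary averaging,
and with it hyperfiniteness. The convexity argument of
Lemma~\ref{lem:cone} replaces the discrete decomposition and Maharam's
theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard results}\label{sec:notation}

Except in the statements and proofs of the corollaries, we fix $0<p<2$ and
define $r$ by
\[
 \frac1p=\frac12+\frac1r .
\]
The letters $\varepsilon_i$ denote independent symmetric signs, and $\E$
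denotes expectation. Our references are \cite{Takesaki} for von Neumann
algebras and modular theory, and \cite{Terp,PX} and \cite[Section~1]{HJX}
for Haagerup spaces.

For $0<q,q_1,q_2\le\infty$, we have $\|x^*\|_q=\|x\|_q$ and
$\|x^*x\|_{q/2}=\|x\|_q^2$, as well as H\"older's inequality
\cite[Theorem~4.9]{FK}
\[
 \|xy\|_q\le\|x\|_{q_1}\|y\|_{q_2}\qquad(1/q=1/q_1+1/q_2).
\]
The canonical functional $\tr$ on $L_1(M)$ satisfies $\tr(xy)=\tr(yx)$ when
$x$ and $y$ have conjugate exponents, and $L_2(M)$ is a Hilbert space for
the inner product $\tr(y^*x)$. In particular,
\begin{equation}\label{eq:positive}
 \tr(xy)=\|x^{1/2}y^{1/2}\|_2^2\ge0\qquad(x,y\in L_2(M)_+).
\end{equation}
Support projections of elements of $L_q(M)$ belong to $M$. For a
projection $e\in M$, the space $L_q(eMe)$ is isometric to $eL_q(M)e$.
If $N$ has a faithful normal semifinite trace $\tau$, we identify $L_p(N)$
with the tracial space $L_p(N,\tau)$, to which it is isometric.

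Let $\varphi$ be a faithful normal state on $M$, with density
$D\in L_1(M)_+$, modular group $(\sigma_t)$ and modular operator $\Delta$.
Then $\|D^s\|_{1/s}=1$ for $s>0$. The map $a\mapsto aD^{1/2}$ identifies
the GNS space of $\varphi$ with $L_2(M)$, and for $a\in M$ and
$\xi\in L_2(M)$ we have
\begin{equation}\label{eq:modular}
\begin{gathered}
 \sigma_t(a)=D^{it}aD^{-it},\qquad \Delta^{it}\xi=D^{it}\xi D^{-it},\\
 \|aD^{1/2}\|_2^2=\varphi(a^*a),\qquad
 \|\Delta^{1/2}(aD^{1/2})\|_2^2=\varphi(aa^*).
\end{gathered}
\end{equation}
If $t\mapsto\sigma_t(a)$ extends to an entire $M$-valued function, then the
first identity continues analytically to
\begin{equation}\label{eq:analytic}
 aD^s=D^s\sigma_{is}(a)\qquad(s>0);
\end{equation}
see \cite[proof of Lemma~1.1]{JX}.

Finally, every nonzero projection $e$ in a type III algebra $M$ is
properly infinite. Thus, there are
\begin{equation}\label{eq:isometries}
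 u_1,u_2,\ldots\in eMe\qquad\text{with}\qquad u_i^*u_j=\delta_{ij}e .
\end{equation}
This is the only consequence of the type III assumption that we use.

\subsection{Spectral subspaces}

Let $\varphi$, $D$ and $\Delta$ be as above. For $n\ge1$, put
\[
 M(n):=\bigl\{a\in M:\
 1_{[2^{n-1},\,2^{n+1}]}(\Delta)(aD^{1/2})=aD^{1/2}\bigr\}.
\]
This is a linear subspace of $M$, invariant under every $\sigma_t$.

\begin{lemma}\label{lem:spectral}
\leavevmode
\begin{enumerate}
\item If $a\in M(n)$, then $\varphi(aa^*)\le2^{n+1}\varphi(a^*a)$, and there
is $\eta\in L_2(M)$ with
\[
 aD^{1/p}=2^{-n/p}D^{1/r}\eta,\qquad
 \|\eta\|_2^2\le4^{1/r}\,2^n\varphi(a^*a).
\]
\item Suppose that $M$ is of type III and that $e\in M$ is a nonzero
projection fixed by $(\sigma_t)$. Then $M(n)\cap eMe\ne\{0\}$ for
infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fourier inversion, each $F\in C_c^\infty(0,\infty)$ can be written as
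$F(\lambda)=\int_{\mathbb R}f(t)\lambda^{it}\,dt$, where $f$ is entire and
rapidly decreasing on horizontal strips. For $b\in M$, set
$b_F=\int_{\mathbb R}f(t)\sigma_t(b)\,dt\in M$. Then
\[
 b_FD^{1/2}=F(\Delta)(bD^{1/2}),
\]
and $t\mapsto\sigma_t(b_F)$ has the entire extension
$z\mapsto\int_{\mathbb R}f(t-z)\sigma_t(b)\,dt$.

(1) The first inequality follows from \eqref{eq:modular}. Taking $F=1$ on
$[2^{n-1},2^{n+1}]$ gives $a=a_F$. Hence, $\sigma_z(a)$ is defined for all
$z\in\mathbb C$, and $\sigma_z(a)D^{1/2}=\Delta^{iz}(aD^{1/2})$ because
both sides are entire and agree on $\mathbb R$. By \eqref{eq:analytic},
\[
 aD^{1/p}=D^{1/r}\sigma_{i/r}(a)D^{1/2}=D^{1/r}\Delta^{-1/r}(aD^{1/2}).
\]
Take $\eta=2^{n/p}\Delta^{-1/r}(aD^{1/2})$. Since $2/p-2/r=1$, we obtain
\[
 \|\eta\|_2^2\le2^{2n/p}\,2^{-2(n-1)/r}\varphi(a^*a)
 =4^{1/r}\,2^n\varphi(a^*a).
\]

(2) Suppose that $M(n)\cap eMe=\{0\}$ for all $n>m$. Choose
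$F_n\in C_c^\infty(0,\infty)$ which is nonzero exactly on
$(2^{n-1},2^{n+1})$. For $b\in eMe$, we have $b_{F_n}\in M(n)\cap eMe$, so
$F_n(\Delta)(bD^{1/2})=0$ for all $n>m$. The spectral measure of
$bD^{1/2}$ therefore vanishes on $(2^m,\infty)$, and
$\varphi(bb^*)\le2^m\varphi(b^*b)$ by \eqref{eq:modular}. Taking $b=u_j^*$
from \eqref{eq:isometries} gives
$0<\varphi(e)\le2^m\varphi(u_ju_j^*)$ for every $j$. This is impossible,
since $\sum_j\varphi(u_ju_j^*)\le1$.
\end{proof}

\section{The key result for the proof of Theorem~\ref{thm:main}: the
semifinite algebra}\label{sec:semifinite}

In this section, $\tau$ is a faithful normal semifinite trace on $N$.
For $y\in L_p(N)$ and $n\in\mathbb Z$, define
\[
 H(y):=\tau\bigl(\min\{|y|^2,1\}\bigr),\qquad
 H_n(y):=2^nH(2^{-n/p}y).
\]
Note that $H(y)\le\|y\|_p^p<\infty$.

\begin{proposition}\label{prop:semifinite}
Let $\mathcal H$ be a Hilbert space and let $S:\mathcal H\to L_p(N)$ be a
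linear contraction.
\begin{enumerate}
\item For every $\kappa>0$ there is $\delta>0$ such that
$H(S\xi)\ge\delta$ whenever $\|\xi\|\le1$ and $\|S\xi\|_p^p\ge\kappa$.
\item For every $\theta>0$ there are numbers $\beta_n\ge0$, $n\ge1$, with
\[
 H_n(S\eta)\le\beta_n+\theta\|\eta\|^2\quad(\eta\in\mathcal H),
 \qquad \sum_{n\ge1}\beta_n\le C_{p,\theta},
\]
where the finite constant $C_{p,\theta}$ depends only on $p$ and $\theta$.
\end{enumerate}
\end{proposition}

\subsection{Truncated second moments}

\begin{lemma}\label{lem:H}
Let $y,y_1,\ldots,y_K\in L_p(N)$ and put $Y=\sum_i\varepsilon_iy_i$. Then
\begin{enumerate}
\item $\E H(Y)\le\sum_iH(y_i)$;
\item $H(y_k)\le4\,\E H(Y)$ for every $k$;
\item $\|y\|_p^p\le\sum_{n\in\mathbb Z}H_n(y)\le C_p\|y\|_p^p$, where
$C_p=2+(1-2^{1-2/p})^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $\min\{|y|^2,1\}$ is dominated both by $1$ and by
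$|y|^2$. Compressing it by a projection $e\in N$ and by $1-e$ gives
\[
 H(y)\le\tau(e)+\|y(1-e)\|_2^2,
\]
with equality for $e=1_{(1,\infty)}(|y|)$. Let
$e_i=1_{(1,\infty)}(|y_i|)$ and $e=\bigvee_ie_i$. Then
$\tau(e)\le\sum_i\tau(e_i)$ and
$\|y_i(1-e)\|_2\le\|y_i(1-e_i)\|_2<\infty$. By orthogonality of the signs,
\[
 \E H(Y)\le\tau(e)+\sum_i\|y_i(1-e)\|_2^2\le\sum_iH(y_i).
\]

(2) Part (1) for two vectors implies $H(x+x')\le2H(x)+2H(x')$. The random
vector $Y'=2\varepsilon_ky_k-Y$ has the same distribution as $Y$, and
\[
 H(y_k)\le H(2\varepsilon_ky_k)=H(Y+Y')\le2H(Y)+2H(Y').
\]
Now take expectations.

(3) By the spectral theorem, it suffices to show that
\[
 s^p\le\sum_{n\in\mathbb Z}2^n\min\{(2^{-n}s^p)^{2/p},1\}\le C_ps^p
 \qquad(s>0).
\]
Let $2^l\le s^p<2^{l+1}$. The terms with $n\le l$ add up to
$2^{l+1}\in(s^p,2s^p]$. For $n>l$, the $n$th term is
$s^p(2^{-n}s^p)^{2/p-1}\le s^p\,2^{(l+1-n)(2/p-1)}$. These terms add up to
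at most $(1-2^{1-2/p})^{-1}s^p$.
\end{proof}

\subsection{Operators defined on a Hilbert space}

\begin{proof}[Proof of Proposition~\ref{prop:semifinite}]
Let $I_1,\ldots,I_K$ be disjoint finite subsets of $\mathbb Z$, let
$\xi_1,\ldots,\xi_K\in\mathcal H$, and put $\xi=\sum_k\varepsilon_k\xi_k$.
Lemma~\ref{lem:H}(2), applied to the vectors $2^{-n/p}S\xi_k$, gives
$H_n(S\xi_k)\le4\,\E H_n(S\xi)$. By Lemma~\ref{lem:H}(3) and Jensen's
inequality,
\begin{equation}\label{eq:scales}
 \sum_{k=1}^K\sum_{n\in I_k}H_n(S\xi_k)
 \le4\,\E\sum_{n\in\mathbb Z}H_n(S\xi)
 \le4C_p\,\E\|\xi\|^p
 \le4C_p\Bigl(\sum_{k=1}^K\|\xi_k\|^2\Bigr)^{p/2}.
\end{equation}

(1) Otherwise, there are vectors $\eta_l$ in the unit ball with
$\|S\eta_l\|_p^p\ge\kappa$ and $H(S\eta_l)\to0$. Since
$H_n\le2^n\max\{1,2^{-2n/p}\}H$, we have $H_n(S\eta_l)\to0$ for each fixed
$n$. On the other hand, $\sum_nH_n(S\eta_l)\ge\kappa$ for each $l$, by
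Lemma~\ref{lem:H}(3). We can therefore choose inductively a subsequence
$(\xi_k)$ of $(\eta_l)$ and disjoint finite sets $I_k\subset\mathbb Z$ with
$\sum_{n\in I_k}H_n(S\xi_k)\ge\kappa/2$. Then \eqref{eq:scales} gives
$K\kappa/2\le4C_pK^{p/2}$ for every $K$, which is false because $p<2$.

(2) Put $\beta_n=\sup_{\eta\in\mathcal H}(H_n(S\eta)-\theta\|\eta\|^2)$,
which is nonnegative since $\eta=0$ is allowed. By \eqref{eq:scales} with
$I_k=\{k\}$, all $\eta_1,\ldots,\eta_K\in\mathcal H$ satisfy
\[
 \sum_{n=1}^K\bigl(H_n(S\eta_n)-\theta\|\eta_n\|^2\bigr)
 \le\sup_{t\ge0}\bigl(4C_pt^{p/2}-\theta t\bigr)=:C_{p,\theta}<\infty.
\]
Take the supremum over each $\eta_n$ and let $K\to\infty$.
\end{proof}

\section{The key result for the proof of Theorem~\ref{thm:main}: the type
III algebra}\label{sec:typeiii}

In this section, $M$ is of type III, $\varphi$ is a faithful normal state
on $M$ with density $D$, and $m\ge1$ is an arbitrary integer. The point of
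the next proposition is that only $2^n$ elements of $M(n)$ are used, while
the constant $1/16$ does not depend on $m$.

\begin{proposition}\label{prop:typeiii}
There are $m'\ge m$ and elements $b_{n,k}\in M(n)$, indexed by
$m\le n\le m'$ and $1\le k\le2^n$, such that
$w=\bigl(\sum_{n,k}b_{n,k}^*b_{n,k}\bigr)^{1/2}$ satisfies
\[
 \varphi(w^2)=1,\qquad \|wD^{1/p}\|_p^p\ge1/16 .
\]
\end{proposition}

\subsection{An invariant convex cone}

For $a\in M(n)$, define
\[
 z_n(a):=D^{1/4}a^*aD^{1/4}+2^{-n/2}aD^{1/2}a^*\in L_2(M)_+.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:spectral}(1),
\begin{equation}\label{eq:mass}
 \tr\bigl(z_n(a)D^{1/2}\bigr)
 \le\varphi(a^*a)+2^{-n/2}\|aD^{1/2}\|_2\|a^*D^{1/2}\|_2
 \le3\varphi(a^*a).
\end{equation}
Let $\mathcal K$ be the set of finite sums of elements $z_n(a)$ with
$n\ge m$ and $a\in M(n)$. It is a convex cone in the real Hilbert space of
self-adjoint elements of $L_2(M)$.

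\begin{lemma}\label{lem:cone}
The vector $D^{1/2}$ lies in the closure of $\mathcal K$.
\end{lemma}

\begin{proof}
Let $z_0$ be the point of $\overline{\mathcal K}$ nearest to $D^{1/2}$, and
put $g=D^{1/2}-z_0$. Since $\overline{\mathcal K}$ is a convex cone,
\begin{equation}\label{eq:nearest}
 \tr(gz_0)=0,\qquad \tr(gz)\le0\quad(z\in\mathcal K).
\end{equation}
The unitaries $\Delta^{it}$ fix $D^{1/2}$ and preserve $\mathcal K$, because
$\Delta^{it}z_n(a)=z_n(\sigma_t(a))$. By uniqueness of the nearest point,
$D^{it}gD^{-it}=g$ for all $t$. Hence, the support $e\in M$ of the positive
part $g_+$ commutes with $D$ and is fixed by $(\sigma_t)$.

Suppose that $e\ne0$. Lemma~\ref{lem:spectral}(2) gives $n\ge m$ and a
nonzero $a\in M(n)\cap eMe$. Then $z=z_n(a)\in\mathcal K$ is positive and
nonzero, and $z=eze$. As $g_+$ has support $e$, we have
$z^{1/2}g_+^{1/2}\ne0$. Thus, $\tr(gz)=\tr(g_+z)>0$ by
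\eqref{eq:positive}, contrary to \eqref{eq:nearest}.

It follows that $g\le0$. By \eqref{eq:nearest} and \eqref{eq:positive},
$\|g\|_2^2=\tr(gD^{1/2})\le0$, so $g=0$.
\end{proof}

\subsection{Reduction of the number of summands}\label{sec:random}

\begin{proof}[Proof of Proposition~\ref{prop:typeiii}]
By Lemma~\ref{lem:cone}, some $z\in\mathcal K$ satisfies
$\|z\|_2<\frac43\tr(zD^{1/2})$. Write
$z=\sum_{n=m}^{m'}\sum_{i\in J_n}z_n(a_i)$, where the $J_n$ are disjoint
finite sets and $a_i\in M(n)$ for $i\in J_n$. By \eqref{eq:mass},
\begin{equation}\label{eq:four}
 \|z\|_2<4\sum_i\varphi(a_i^*a_i).
\end{equation}
With $y_i=a_iD^{1/4}\in L_4(M)$, we have
\[
 z=A+\sum_nB_n,\qquad A:=\sum_iy_i^*y_i,\qquad
 B_n:=2^{-n/2}\sum_{i\in J_n}y_iy_i^*.
\]

Let $\zeta_{ik}$ be independent random variables, uniformly distributed on
the unit circle. Put
\[
 b_{n,k}:=2^{-n/2}\sum_{i\in J_n}\zeta_{ik}a_i\in M(n)
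 \qquad(m\le n\le m',\ 1\le k\le2^n),
\]
and define $w$ as in the statement. Then
$\E\varphi(w^2)=\sum_i\varphi(a_i^*a_i)$ and
\[
 D^{1/4}w^2D^{1/4}=A+\sum_n2^{-n}\sum_{k=1}^{2^n}
 \sum_{\substack{i,j\in J_n\\ i\ne j}}
 \overline{\zeta_{ik}}\,\zeta_{jk}\,y_i^*y_j .
\]
The constant $1$ and the products $\overline{\zeta_{ik}}\zeta_{jk}$,
$i\ne j$, form an orthonormal family, and
$\|y_i^*y_j\|_2^2=\tr(y_iy_i^*y_jy_j^*)$. Therefore,
\[
 \E\|D^{1/4}w^2D^{1/4}\|_2^2
 \le\|A\|_2^2+\sum_n2^{-n}\sum_{i,j\in J_n}\|y_i^*y_j\|_2^2
 =\|A\|_2^2+\sum_n\|B_n\|_2^2
 \overset{\eqref{eq:positive}}{\le}\|z\|_2^2 .
\]
Together with \eqref{eq:four}, this gives
$\E\|D^{1/4}w^2D^{1/4}\|_2<4\,\E\varphi(w^2)$. Fix values of the
$\zeta_{ik}$ for which $\|D^{1/4}w^2D^{1/4}\|_2<4\varphi(w^2)$. After
multiplying all $b_{n,k}$ by one positive number, we have
\begin{equation}\label{eq:two-norms}
 \varphi(w^2)=\|wD^{1/2}\|_2^2=1,\qquad \|wD^{1/4}\|_4\le2 .
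\end{equation}

It remains to pass from the exponents $4$ and $2$ to $p$. For integers
$l\ge1$, put $G_l=\|wD^{l/4}\|_{4/l}$. By H\"older's inequality,
\[
 G_l^2=\|wD^{l/2}w\|_{2/l}
 =\bigl\|(wD^{(l-1)/4})(wD^{(l+1)/4})^*\bigr\|_{2/l}
 \le G_{l-1}G_{l+1}\qquad(l\ge2).
\]
Since $G_1\le2$ and $G_2=1$ by \eqref{eq:two-norms}, induction gives
$G_{l+1}\ge G_l/2$ for all $l\ge1$. Hence, $G_l\ge2^{2-l}$ for $l\ge2$.
Choose $l$ with $4/p<l\le4/p+1$. Writing
$wD^{l/4}=(wD^{1/p})D^{l/4-1/p}$ and using H\"older's inequality once more,
we obtain $\|wD^{1/p}\|_p\ge G_l\ge2^{-4/p}$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a linear map $T:L_p(M)\to L_p(N)$ satisfies
\[
 c\|x\|_p\le\|Tx\|_p\le\|x\|_p\qquad(x\in L_p(M))
\]
for some $c>0$. If $e$ is the support of a normal state on $M$, then $eMe$
is of type III and $L_p(eMe)$ embeds isometrically into $L_p(M)$. We may
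therefore assume that $M$ has a faithful normal state $\varphi$, with
density $D$. Fix $u_j\in M$ with $u_i^*u_j=\delta_{ij}1$, as in
\eqref{eq:isometries}. By H\"older's inequality,
\[
 S\xi:=T(\xi D^{1/r}),\qquad S_j\eta:=T(u_jD^{1/r}\eta)\quad(j\ge1)
\]
define contractions from $L_2(M)$ to $L_p(N)$.

Since $T(vD^{1/p})=S(vD^{1/2})$ for $v\in M$,
Proposition~\ref{prop:semifinite}(1) with $\kappa=c^p/16$ gives $\delta>0$
such that
\begin{equation}\label{eq:lower}
 H\bigl(T(vD^{1/p})\bigr)\ge\delta
 \qquad\bigl(v\in M,\ \varphi(v^*v)=1,\ \|vD^{1/p}\|_p^p\ge1/16\bigr).
\end{equation}
Apply Proposition~\ref{prop:semifinite}(2) to each $S_j$ with
$\theta=4^{-1/r}\delta/2$, and denote the resulting numbers by
$\beta_{n,j}$. For $n\ge1$, $j\ge1$ and $b\in M(n)$, take $\eta$ from
Lemma~\ref{lem:spectral}(1). Then $T(u_jbD^{1/p})=2^{-n/p}S_j\eta$, and so
\begin{equation}\label{eq:upper}
 H\bigl(T(u_jbD^{1/p})\bigr)=2^{-n}H_n(S_j\eta)
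 \le2^{-n}\beta_{n,j}+\frac\delta2\,\varphi(b^*b).
\end{equation}

Put $\gamma_n=2^{-n}+\liminf_{j\to\infty}\beta_{n,j}$. By Fatou's lemma,
$\sum_{n\ge1}\gamma_n\le1+C_{p,\theta}$. Choose $m$ with
$\sum_{n\ge m}\gamma_n<\delta/2$, and take $b_{n,k}$ and $w$ from
Proposition~\ref{prop:typeiii}. For each $n$, infinitely many $j$ satisfy
$\beta_{n,j}\le\gamma_n$. Hence, there are pairwise distinct indices
$j(n,k)$ with $\beta_{n,j(n,k)}\le\gamma_n$. Define
\[
 v:=\sum_{n=m}^{m'}\sum_{k=1}^{2^n}\varepsilon_{n,k}\,u_{j(n,k)}b_{n,k}.
\]
For every choice of signs, we have $v^*v=w^2$. Thus, $\varphi(v^*v)=1$ and
$\|vD^{1/p}\|_p=\|wD^{1/p}\|_p$, so \eqref{eq:lower} applies to $v$.
By Lemma~\ref{lem:H}(1) and \eqref{eq:upper},
\[
 \delta\le\E H\bigl(T(vD^{1/p})\bigr)
 \le\sum_{n=m}^{m'}\sum_{k=1}^{2^n}
 \Bigl(2^{-n}\gamma_n+\frac\delta2\,\varphi(b_{n,k}^*b_{n,k})\Bigr)
 =\sum_{n=m}^{m'}\gamma_n+\frac\delta2<\delta ,
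\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:duality}]
Let $2<p<\infty$ and $1/p+1/q=1$, so that $L_p(M)^*=L_q(M)$ and
$L_p(N)^*=L_q(N)$. The adjoint of a bounded linear surjection
$L_p(N)\to L_p(M)$ would give $L_q(M)\hookrightarrow L_q(N)$ with $1<q<2$,
which Theorem~\ref{thm:main} excludes. The last assertion follows from this
for $p>2$, and from Theorem~\ref{thm:main} for $p<2$.
\end{proof}

We also recover \cite[Corollary~5.3]{HS}.

\begin{corollary}
Let $A$ and $N$ be von Neumann algebras, with $N$ semifinite. Suppose that
$L_p(A)\hookrightarrow L_p(N)$ for some $0<p<2$, or that $L_p(A)$ is
isomorphic to a quotient of $L_p(N)$ for some $2<p<\infty$. Then $A$ is
semifinite.
\end{corollary}

\begin{proof}
If not, $A$ has a nonzero central summand $M$ of type III, and $L_p(M)$ is
a complemented subspace of $L_p(A)$. This contradicts
Theorem~\ref{thm:main} in the first case and Corollary~\ref{cor:duality} in
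the second.
\end{proof}

\section*{AI statement}
The argument and the text of this paper were produced by an AI system.

\end{document}
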